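\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sq}{\mathbin{\square}}
\newcommand{\tO}{\tilde O}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{algo}{Algorithm 1}
\numberwithin{equation}{section}

\subjclass[2020]{05C30}

\begin{document}

\title[The evolution of triangle-free graphs]{A short proof of the evolution of structure in triangle-free graphs}
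\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenssen, Perkins and Potukuchi determined the typical structure and the asymptotic number of triangle-free graphs with $n$ vertices and $m\ge\frac{13}{14}\cdot\frac14n^{3/2}\sqrt{\log n}$ edges. Such a graph has a unique max cut, and the edges inside its two parts form independent conditioned exponential random graphs. We give a short proof of this theorem and of its analogue for $G(n,p)$.

Starting from \L uczak's stability theorem, we bound the degrees inside the parts by applying a container argument to single neighborhoods. One estimate, involving only a mean and a variance in an Erd\H{o}s--R\'enyi graph, then gives both the count and the distribution. The proof allows any constant greater than $\sqrt3/2$ in place of $13/14$, and it corrects two coefficients in the asymptotic formula.
\end{abstract}

\maketitle

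\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Mantel's theorem~\cite{Man}, the densest triangle-free graphs are bipartite. Erd\H{o}s, Kleitman and Rothschild~\cite{EKR} showed that this extremal structure is also the typical one. To ask how much of it survives in sparser graphs, let $\cT(n)$ be the set of triangle-free graphs on $[n]$, and let $\cT(n,m)$ consist of those with $m$ edges. Exact bipartiteness survives down to a sharp threshold.

\begin{theorem}[Osthus, Pr\"omel and Taraz~\cite{OPT}]\label{thmOPT}
Fix $\eps>0$. Almost all graphs in $\cT(n,m)$ are bipartite if $m\ge(1+\eps)\frac{\sqrt3}4n^{3/2}\sqrt{\log n}$, and almost none are if $n/2\le m\le(1-\eps)\frac{\sqrt3}4n^{3/2}\sqrt{\log n}$.
\end{theorem}

Approximate bipartiteness survives somewhat longer.

\begin{theorem}[\L uczak~\cite{Luc}]\label{thmLuczak}
For every $\delta>0$ there is a $C$ such that, uniformly for $m\ge Cn^{3/2}$, almost all graphs in $\cT(n,m)$ have a cut with at least $(1-\delta)m$ edges.
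\end{theorem}

For $m\le n^{3/2-\eps}$ the asymptotics of $|\cT(n,m)|$ were found by other methods~\cite{SW,MNPS}. At density $\Theta(n^{-1/2})$, Kwan and Pham~\cite{KP} recently obtained logarithmic asymptotics for the probability that $G(n,p)$ is triangle-free.

Jenssen, Perkins and Potukuchi~\cite{JPP} gave a precise description of $\cT(n,m)$ below the threshold of Theorem~\ref{thmOPT}. They found the distribution of the \emph{defect edges}, those not in the max cut, together with an asymptotic formula for $|\cT(n,m)|$. Their work has since been used to study the chromatic number~\cite{MPW} and to design sampling algorithms~\cite{JPPS}. The proof is long, and we know of no other. Our purpose is to give a short one.

\subsection{Main results}

We use the parameters of~\cite{JPP}. Given $m$, let
\begin{equation}\label{eqLam}
\lam_0=\frac{4m}{n^2},\qquad \lam=\lam_0+\lam_0^2+(n\lam_0^2-1)\lam_0e^{-\lam_0^2n/2}.
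\end{equation}
Given $\lam$, let $\psi=\lam^3n/2$ and $q_i=r_i/(1+r_i)$ for $i=0,1,2$, where
\[
r_0=\lam e^{-\lam^2n/2},\quad r_1=r_0e^{\lam^3n-7\lam^4n/4},\quad r_2=r_1e^{4\lam^3\sigma},\quad \sigma=\binom{n/2}{2}q_1e^{\lam^3n^2q_0}.
\]

We write $|G|$ for the number of edges of $G$, $\Delta(G)$ for its maximum degree, and $P_2(G)$ for its number of two-edge paths. The random graph $G(V,q,\psi)$ takes the value $S$ with probability proportional to $(q/(1-q))^{|S|}e^{\psi P_2(S)}$, where $S$ ranges over the triangle-free graphs on $V$ with $\Delta(S)\le50\max\{qn,\log n\}$. The Erd\H{o}s--R\'enyi graph on $V$ is denoted $G(V,q)$.

A \emph{partition} is an ordered pair $(A,B)$ with $B=[n]\setminus A$. It is \emph{strongly balanced} if $\big||A|-|B|\big|\le10(n\log n)^{1/4}$. To sample a partition from $\theta_\lam$, pick an integer $t$ with $0\le\lfloor n/2\rfloor+t\le n$ with probability proportional to $(1+\lam)^{-t^2}$, and then pick a uniform set $A$ of size $\lfloor n/2\rfloor+t$.

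Let $S$ and $T$ be triangle-free graphs on $A$ and $B$. Their Cartesian product $S\sq T$ has vertex set $A\times B$, and two of its vertices are adjacent if they agree in one coordinate and are adjacent in the other. A set $I\subseteq A\times B$ of crossing edges creates no triangle with $S\cup T$ exactly when it is independent in $S\sq T$.

\begin{algo}\leavevmode
\begin{enumerate}
\item Sample $(A,B)$ from $\theta_\lam$.
\item Independently sample $S$ from $G(A,q_2,\psi)$ and $T$ from $G(B,q_2,\psi)$.
\item Sample a uniform independent set $I$ of size $m-|S|-|T|$ in $S\sq T$.
\item Output $(A,B,S\cup T\cup I)$. If step (3) is impossible, the output is arbitrary.
\end{enumerate}
\end{algo}

\begin{theorem}\label{thmStructure}
Fix $\eps>0$ and suppose $(\frac{\sqrt3}2+\eps)\frac14n^{3/2}\sqrt{\log n}\le m=o(n^2/\log n)$. Let $G$ be uniform in $\cT(n,m)$.
\begin{enumerate}
\item Whp $G$ has a unique max cut, which is strongly balanced and has $m-o(m)$ edges.
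\item Name its sides $A$ and $B$ in random order. Then $(A,B,G)$ is within total variation distance $o(1)$ of the output of Algorithm 1. In particular, up to $o(1)$ the cut has law $\theta_\lam$, and whp over the cut, $G[A]$ and $G[B]$ are within $o(1)$ of independent samples from $G(A,q_2,\psi)$ and $G(B,q_2,\psi)$.
\item If $m\ge(1+\eps)\frac14n^{3/2}\sqrt{\log n}$, then \textup{(2)} also holds with $G(\cdot,q_0)$ in place of $G(\cdot,q_2,\psi)$.
\end{enumerate}
\end{theorem}

For the enumeration, define
\begin{multline}\label{eqf}
f(\lam,n)=(1-q_2)^{-n^2/4+n/2}\\
\times\exp\Big\{\frac{\lam^6n^5q_0^2}{64}-\frac{\lam^6n^6q_0^3}{32}-\frac{n^3q_0^3}{24}-\frac{35\lam^4n^4q_0^2}{64}-\frac{\lam^4n^5q_0^3}{6}\Big\}.
\end{multline}

\begin{theorem}\label{thmCount}
Fix $\eps>0$ and suppose $(\frac{\sqrt3}2+\eps)\frac14n^{3/2}\sqrt{\log n}\le m=o(n^{8/5})$. Then
\[
|\cT(n,m)|\sim\frac{1}{\sqrt2\,\lam^{m+1}n}\binom{n}{\lfloor n/2\rfloor}(1+\lam)^{n^2/4}f(\lam,n).
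\]
If $m\ge(1+\eps)\frac14n^{3/2}\sqrt{\log n}$, then moreover
\begin{equation}\label{eqfsub}
f(\lam,n)\sim\exp\Big\{\lam e^{-\lam^2n/2+\lam^3n}\frac{n^2}4+\lam^5e^{-\lam^2n}\frac{n^4}8\Big\}.
\end{equation}
\end{theorem}

These are Theorems 1.6, 1.7, 1.10, 1.11 and 1.12 of~\cite{JPP}, with $13/14$ lowered to $\sqrt3/2+\eps$ and with the correction described below. (We use the numbering of the arXiv version.) The applications to colorings and components are deduced from them in~\cite{JPP}, and we do not repeat those deductions.

The statements in~\cite{JPP} carry no upper bound on $m$. The proofs there assume $m\le\frac12n^{3/2}\sqrt{\log n}$ and leave larger $m$ to Theorem~\ref{thmOPT}. We do likewise, with details in Appendix~\ref{secDense}, where we also see that the bound $o(n^{8/5})$ cannot be relaxed.

\begin{remark}
The exponent in~\cite[Theorems 1.12 and 2.4]{JPP} has $-\frac1{64}$ where~\eqref{eqf} has $-\frac1{32}$, and $\frac1{64}-\frac12$ where~\eqref{eqf} has $-\frac{35}{64}$. The discrepancy comes from two miscounts.
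\begin{itemize}
\item The proof of~\cite[Claim 10.6]{JPP} counts $36$ pairs of two-edge paths that share an edge and span four given vertices. There are $24$: one for each of the $12$ three-edge paths, and three for each of the $4$ stars.
\item The count of three-edge paths of $S\sq T$ in~\cite[Lemma 10.9]{JPP} lacks a term $4|S||T|$, as the example $K_2\sq K_2=C_4$ shows.
\end{itemize}
With these two changes the calculation in~\cite{JPP} gives~\eqref{eqf}. The uncorrected formula holds only when $nq_0\log n\to0$. The structural theorems and~\eqref{eqfsub} are unaffected.
\end{remark}

\subsection{Methods}

We keep the framework of~\cite{JPP}. That is, we weight a graph $G$ by $\lam^{|G|}$, view the crossing edges as a hard-core model on $S\sq T$, and fix the number of edges at the end with a local limit theorem. No result of~\cite{JPP} is assumed. Its two long steps are replaced as follows.

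The first step passes from Theorem~\ref{thmLuczak} to a bound on the defect degrees. From Balogh, Morris, Samotij and Warnke~\cite{BMSW}, as adapted in~\cite{JPP}, we take the split into a low-degree and a high-degree case and the use of a maximal subgraph of bounded degree. In~\cite{JPP} the high-degree case is divided further, according to how the neighborhoods of different vertices overlap. We avoid this by deleting the high-degree vertices and restoring each one separately. Its neighborhood is an independent set in what remains. The graph container method of Kleitman and Winston~\cite{KW} and Sapozhenko~\cite{Sap} shows that independent sets meeting both sides substantially have very small total weight.

The second step sums over the defect graphs. We show that, for a suitable class of functions $g$, tilting a sparse Erd\H{o}s--R\'enyi graph by $e^g$ multiplies its partition function by $\exp(\E g+\frac12\Var g+o(1))$, even after conditioning on triangle-freeness and small degrees. Both moments are taken with \emph{independent} edges. The proof integrates a first-order estimate for subgraph probabilities, in the spirit of~\cite[Lemma 7.2]{JPP}, along the tilt. Approximations of this form, with errors governed by worst-case differences, were developed by Isaev and McKay~\cite{IM}; ours gains from the sparsity of the graph. Applied to $g$, $h$ and $(g+h)/2$, the estimate also bounds total variation distances. This removes the need for variances in tilted measures, for relative entropy calculations, and for separate treatments of the subcritical and supercritical regimes.

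\subsection{Outlook}

If the defect degrees are at most $D$, our main error terms are $D^4n^{-1/2}$ up to logarithms. This is the source of the constant $\sqrt3/2$. To go lower by this method one would need the fifth Taylor coefficient in Lemma~\ref{lemTaylor} and a third cumulant in Proposition~\ref{propCumulant}. We have not pursued this.

\subsection{A note on asymptotic notation}

Limits are taken as $n\to\infty$, and $n$ is assumed large. Implicit constants may depend on $\eps$, and $\tO$ also hides powers of $\log n$. Estimates are uniform over partitions and defect graphs. `Whp' means with probability $1-o(1)$.

\section{Results for Erd\H{o}s--R\'enyi random graphs}

Let $Z(\lam)=\sum_{G\in\cT(n)}\lam^{|G|}$ and $\mu_\lam(G)=\lam^{|G|}/Z(\lam)$. If $\lam=p/(1-p)$, then $G(n,p)$ is triangle-free with probability $(1+\lam)^{-\binom n2}Z(\lam)$, and on this event its conditional law is $\mu_\lam$.

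For a graph $H$, let $Z_H(z)=\sum_Iz^{|I|}$, summed over the independent sets of $H$. The \emph{hard-core model} on $H$ picks $I$ with probability $\lam^{|I|}/Z_H(\lam)$. The next theorem corresponds to~\cite[Theorems 2.1 and 2.4]{JPP}.

\begin{theorem}\label{thmGnp}
Fix $\eps>0$, suppose $(\frac{\sqrt3}2+\eps)\sqrt{\log n/n}\le p=o(1/\log n)$, and let $\lam=p/(1-p)$. Then
\[
\P\big(G(n,p)\text{ is triangle-free}\big)\sim\frac12\sqrt{\frac\pi\lam}\binom{n}{\lfloor n/2\rfloor}(1+\lam)^{-n^2/4+n/2}f(\lam,n).
\]
Whp a sample $G$ from $\mu_\lam$ has a unique max cut $(A,B)$, which is strongly balanced. With the sides in random order, $(A,B,G)$ is within total variation distance $o(1)$ of the output of Algorithm 1, modified so that $I$ is drawn from the hard-core model on $S\sq T$. If $p\ge(1+\eps)\sqrt{\log n/n}$, then~\eqref{eqfsub} holds and $G(\cdot,q_2,\psi)$ may be replaced by $G(\cdot,q_0)$.
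\end{theorem}

\section{Proof roadmap}

\subsection{Notation and definitions}

We may take $\eps<1/10$. Outside Appendix~\ref{secDense} we assume
\begin{equation}\label{eqRange}
\Big(\frac{\sqrt3}2+\eps\Big)\sqrt{\frac{\log n}n}\le\lam\le30\sqrt{\frac{\log n}n}.
\end{equation}
Put
\[
\alpha=\eps/20,\qquad D=n^{1/8-\eps/2},\qquad \rho=\lam e^{-(1/2-4\alpha)\lam^2n},\qquad \eta=\lam^3nD.
\]
Here $D$ will bound the defect degrees, $\rho$ the probability of a defect edge, and $\eta$ the interaction of a defect edge with all the others. Since $(\frac12-4\alpha)(\frac{\sqrt3}2+\eps)^2\ge\frac38+0.6\eps$ and $\lam^2n\ge1$, we have
\begin{equation}\label{eqSmall}
n\rho=o(D),\qquad \lam D\le\eta=\tO(Dn^{-1/2}),\qquad \eta^3nD=\tO(D^4n^{-1/2})=o(1).
\end{equation}
In particular $D^2/n\le\eta^2$.

Given a partition, write $a=|A|=n/2+k$ and $b=|B|$. We call it \emph{weakly balanced} if $|k|\le\alpha n$. Let $E=\binom A2\cup\binom B2$. The \emph{defect graph} of $G$ is $F=G\cap E$. We write $S$ and $T$ for the parts of $F$ in $A$ and $B$, and $H=S\sq T$. The \emph{weight} of a graph $G$ is $\lam^{|G|}$. If $F$ is triangle-free, the triangle-free graphs with defect graph $F$ have total weight
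\[
w(F)=\lam^{|F|}Z_H(\lam).
\]
Let $\cD$ be the set of triangle-free $F\subseteq E$ with $\Delta(F)\le D$. Define $Z_{A,B}=\sum_{F\in\cD}w(F)$, and let $\nu_{A,B}=w/Z_{A,B}$, a probability measure on $\cD$.

Let $\Omega$ be the set of triples $(A,B,G)$ with $(A,B)$ weakly balanced, $G\in\cT(n)$ and $F\in\cD$. Give such a triple the weight of $G$. Let $\hat Z=\sum Z_{A,B}$ be the total weight of $\Omega$, and let $\hat\mu$ be the corresponding probability measure. Under $\hat\mu$, the law of $F$ given $(A,B)$ is $\nu_{A,B}$, and the crossing edges given $(A,B,F)$ follow the hard-core model on $H$.

\subsection{Reduction to sparse defect graphs}

Let $\Omega^*\subseteq\Omega$ consist of the triples for which $\{A,B\}$ is the unique max cut of $G$. Let $\cT^*$ be the set of graphs occurring in $\Omega^*$; each occurs exactly twice. Let $\cL$ be the set of $G\in\cT(n)$ having a cut that misses at most $\delta\lam n^2$ edges, where $\delta=\delta(\eps)>0$ is fixed in Section~\ref{secFirst}. There we prove the following.

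\begin{prop}\label{propFirst}
The sets $\Omega\setminus\Omega^*$ and $\cL\setminus\cT^*$ each have total weight at most $n^{-2}\hat Z$.
\end{prop}

\subsection{The defect distribution}

The next proposition is proved in Sections~\ref{secCumulant} and~\ref{secDefect}.

\begin{prop}\label{propDefect}
Let $(A,B)$ be weakly balanced. Then
\begin{enumerate}
\item[(a)] $Z_{A,B}=(1+\lam)^{ab}f(\lam,n)\exp\{o(1)+O(\eta\lam k^2)\}$.
\end{enumerate}
If $(A,B)$ is strongly balanced, then also:
\begin{enumerate}
\item[(b)] $\nu_{A,B}$ is within total variation distance $o(1)$ of $G(A,q_2,\psi)\times G(B,q_2,\psi)$;
\item[(c)] if $\lam\ge(1+\eps)\sqrt{\log n/n}$, then $\nu_{A,B}$ is within $o(1)$ of $G(A,q_0)\times G(B,q_0)$, and~\eqref{eqfsub} holds;
\item[(d)] $|F|=r_0n^2/4+O(n^{3/4-\eps/2})$ whp under $\nu_{A,B}$.
\end{enumerate}
\end{prop}

We deduce Theorem~\ref{thmGnp} at the end of Section~\ref{secDefect}, and Theorems~\ref{thmStructure} and~\ref{thmCount} in Section~\ref{secFixedM}.

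\section{Tools and preliminaries}

\subsection{The hard-core model}

Write $P_3(H)$, $S_3(H)$ and $C_4(H)$ for the numbers of three-edge paths, three-edge stars and four-cycles in $H$, not necessarily induced. The expansion below is~\cite[Corollary 10.8]{JPP}. We derive it from the induction of Shearer~\cite{She} and Dobrushin~\cite{Dob}.

\begin{lemma}\label{lemTaylor}
Let $H$ be a triangle-free graph with $M$ vertices and maximum degree at most $\Delta$, where $\Delta\ge1$. For $|z|<1/(4\Delta)$ we have $\log Z_H(z)=\sum_{j\ge1}t_jz^j$ with $|t_j|\le4M(4\Delta)^{j-1}$. For $0\le z\le1/(8\Delta)$,
\begin{multline*}
\log\frac{Z_H(z)}{(1+z)^M}=-\Big(z^2-2z^3+\frac72z^4\Big)|H|+(z^3-4z^4)P_2(H)\\
-z^4(P_3+S_3-C_4)(H)+O(M\Delta^4z^5).
\end{multline*}
\end{lemma}

\begin{proof}
Let $|z|\le1/(4\Delta)$. We show by induction on $M$ that $Z_H\ne0$ and $|Z_H/Z_{H-v}-1|\le2|z|$ for every vertex $v$. With $N[v]$ the closed neighborhood of $v$,
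\begin{equation}\label{eqRec}
Z_H/Z_{H-v}=1+z\,Z_{H-N[v]}/Z_{H-v}.
\end{equation}
Deleting the neighbors of $v$ one at a time gives $|Z_{H-v}/Z_{H-N[v]}|\ge(1-2|z|)^\Delta\ge1/2$, which completes the induction. So $\log Z_H$ is a sum of $M$ analytic functions, each of modulus at most $4|z|\le1/\Delta$. Cauchy's estimate now bounds $t_j$, and hence the error term.

To find the first four coefficients, put $p=z/(1+z)$. Then $Z_H(z)/(1+z)^M$ is the probability that a $p$-random vertex set is independent. By inclusion--exclusion it equals $\sum_J(-1)^{|J|}p^{v(J)}$, where $J$ ranges over the edge sets in $H$ and $v(J)$ is the number of vertices that $J$ covers. There are $\binom{|H|}2-P_2$ pairs of disjoint edges, so this sum is
\[
1-|H|p^2+P_2p^3+\Big(\binom{|H|}2-P_2-P_3-S_3+C_4\Big)p^4+\cdots.
\]
Its logarithm is $-|H|p^2+P_2p^3-(|H|/2+P_2+P_3+S_3-C_4)p^4+\cdots$. Now substitute $p^2=z^2-2z^3+3z^4+\cdots$ and $p^3=z^3-3z^4+\cdots$.
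\end{proof}

A local limit theorem follows by the usual Fourier argument; compare~\cite{DT,JPSS}.

\begin{lemma}\label{lemLCLT}
Suppose in addition that $\lam\Delta\to0$ and $\lam M\to\infty$, and draw $I$ from the hard-core model on $H$. Then $\E|I|=M(\lam-\lam^2)-2|H|\lam^2+O(M\Delta^2\lam^3)$, and uniformly over integers $\ell$,
\[
\sqrt{2\pi\lam M}\;\P(|I|=\ell)=\exp\Big\{-\frac{(\ell-\E|I|)^2}{2\lam M}\Big\}+o(1).
\]
\end{lemma}

\begin{proof}
The first claim holds because $\E|I|=\sum_jjt_j\lam^j$, with $t_1=M$ and $t_2=-M/2-|H|$. Next,
\[
\log\E e^{i\theta(|I|-\E|I|)}=\sum_jt_j\lam^j(e^{ij\theta}-1-ij\theta)=\lam M\big(e^{i\theta}-1-i\theta+O(\lam\Delta\theta^2)\big).
\]
For $|\theta|\le\pi$ the real part is at most $-\lam M\theta^2/6$. At $\theta=u/\sqrt{\lam M}$, with $u$ fixed, the expression tends to $-u^2/2$. Fourier inversion and dominated convergence finish the proof.
\end{proof}

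\subsection{Other probabilistic tools}

Let $F$ be a random graph containing each pair $e$ independently with probability $q_e$. Besides Chernoff's bound we use three standard inequalities (see~\cite{JLR,ES}).
\begin{itemize}
\item \emph{Harris.} Decreasing events are positively correlated.
\item \emph{Janson.} $F$ is triangle-free with probability at most $e^{-\tau+\tau'}$. Here $\tau$ is the expected number of triangles, and $\tau'$ is the expected number of pairs of distinct triangles with a common edge.
\item \emph{Efron--Stein.} $\Var\phi(F)\le\sum_eq_e\E(\nabla_e\phi)^2$, where $\nabla_e\phi=\phi(F+e)-\phi(F-e)$.
\end{itemize}
Finally, if $0<s\le Mx$, then
\begin{equation}\label{eqBinom}
\sum_{j\le s}\binom Mjx^j\le\Big(\frac{Mx}s\Big)^s\Big(1+\frac sM\Big)^M\le\Big(\frac{eMx}s\Big)^s.
\end{equation}

\section{Subgraph probabilities in the defect graph}\label{secCumulant}

Fix a weakly balanced partition. Let
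\[
\kappa=\lam^2-2\lam^3+\tfrac72\lam^4,\qquad r_A=\frac{q_A}{1-q_A}=\lam e^{-b\kappa},\qquad r_B=\frac{q_B}{1-q_B}=\lam e^{-a\kappa}.
\]
Then $q:=\max\{q_A,q_B\}\le\rho$, so $nq=o(D)$. In this section and the next, $\P$, $\E$, $\Var$ and $\Cov$ refer to the product measure $G(A,q_A)\times G(B,q_B)$ on graphs $F\subseteq E$. Let $q_e=\P(e\in F)$ and $q^J=\prod_{e\in J}q_e$, and let $\tau$ be the expected number of triangles.

\begin{defn}
A function $g$ is \emph{tame} if $g(F)=\sum_{J\subseteq F}c_J$, where $c_J=0$ unless $J$ is triangle-free with $1\le|J|\le4$, and
\[
\sum_{J:\,e\in J\subseteq F}|c_J|=O(\eta)\big(1+\Delta(F)/D\big)^2\qquad\text{for all }e\in F\subseteq E.
\]
For tame $g$, let $\Xi(g)=\E[e^g\1_\cD]$ and $\nu_g(F)=\P(F)e^{g(F)}\1_\cD(F)/\Xi(g)$.
\end{defn}

Under $\nu_g$, the conditional probability of an edge $e$ given all other pairs is at most $q_ee^{O(\eta)}/(1-q_e)\le2q_e$. Hence, for every $J$ and every integer $s\ge1$,
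\begin{equation}\label{eqDom}
\nu_g(J\subseteq F)\le2^{|J|}q^J,\qquad \nu_g(\Delta(F)\ge s)\le n(2enq/s)^s.
\end{equation}
The same bounds hold for $\P$. In particular $\Delta(F)\ge D/2$ has probability at most $ne^{-D}$ under either measure, and $1+\Delta(F)/D$ has bounded moments. By Efron--Stein, every tame $g$ therefore satisfies
\begin{equation}\label{eqVarTame}
\Var g=O(\eta^2nD).
\end{equation}

\begin{prop}\label{propCumulant}
If $g$ is tame, then $\log\Xi(g)=\E g+\frac12\Var g-\tau+o(1)$.
\end{prop}

\begin{proof}
Let $J\subseteq E$ be triangle-free with $|J|\le4$, and put $\partial_Jg(F)=g(F\cup J)-g(F)$. This is $O(\eta)$ on $\cD$. Since $\cD$ is closed under deleting edges, the map $F\mapsto F\cup J$ gives the identity
\[
\nu_g(J\subseteq F)=\prod_{e\in J}\frac{q_e}{1-q_e}\cdot\E_{\nu_g}\big[e^{\partial_Jg}\,\1\{F\cap J=\emptyset,\ F\cup J\in\cD\}\big].
\]
The indicator vanishes only if $\Delta(F)\ge D/2$, or $F$ contains one of $O(1)$ given edges, or $F$ contains one of $O(n)$ given two-edge paths. By~\eqref{eqDom} this has probability $O(ne^{-D}+q+nq^2)=O(\eta^2)$. Therefore
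\begin{equation}\label{eqCavity}
\nu_g(J\subseteq F)=q^J\big(1+\E_{\nu_g}\partial_Jg+O(\eta^2)\big)=q^J\big(1+O(\eta)\big).
\end{equation}

Next we apply the cruder form of~\eqref{eqCavity} to each term of
\[
\partial_Jg=\sum_{J':\,J'\cap J\ne\emptyset}c_{J'}\big(\1\{J'\setminus J\subseteq F\}-\1\{J'\subseteq F\}\big).
\]
By tameness this gives
\[
|\E_{\nu_g}\partial_Jg-\E\partial_Jg|=O(\eta)\,\E\sum_{J'\subseteq F\cup J,\ J'\cap J\ne\emptyset}|c_{J'}|=O(\eta^2).
\]
By independence, $q^J\E\partial_Jg=\Cov(\1\{J\subseteq F\},g)$. So~\eqref{eqCavity} becomes
\[
\nu_g(J\subseteq F)=\P(J\subseteq F)+\Cov(\1\{J\subseteq F\},g)+O(\eta^2q^J).
\]
Use this with $tg$ in place of $g$, where $0\le t\le1$, multiply by $c_J$, and sum over $J$. Tameness gives $\sum_J|c_J|q^J=\E\sum_{J\subseteq F}|c_J|=O(\eta nD)$, so
\[
\frac{d}{dt}\log\Xi(tg)=\E_{\nu_{tg}}g=\E g+t\Var g+O(\eta^3nD).
\]
The error is $o(1)$ by~\eqref{eqSmall}. Integrating over $t$, it remains to evaluate $\Xi(0)=\P(\cD)$. Harris's inequality gives $\P(\cD)\ge(1-ne^{-D})e^{-\tau-O(n^3q^6)}$, and Janson's gives $\P(\cD)\le e^{-\tau+O(n^4q^5)}$. Since $n^4q^5\le D^5/n=o(1)$, we get $\P(\cD)\sim e^{-\tau}$.
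\end{proof}

\begin{cor}\label{corTV}
If $g$ and $h$ are tame and $\Var(g-h)=o(1)$, then $\|\nu_g-\nu_h\|_{TV}=o(1)$.
\end{cor}

\begin{proof}
By Proposition~\ref{propCumulant},
\[
\sum_F\sqrt{\nu_g(F)\nu_h(F)}=\frac{\Xi((g+h)/2)}{\sqrt{\Xi(g)\Xi(h)}}=\exp\big\{-\tfrac18\Var(g-h)+o(1)\big\}=1-o(1).
\]
By Cauchy--Schwarz, $\|\nu_g-\nu_h\|_{TV}^2\le1-(\sum_F\sqrt{\nu_g(F)\nu_h(F)})^2$.
\end{proof}

\section{The subcritical, critical and supercritical defect regimes}\label{secDefect}

\subsection{An approximation to $Z_{A,B}$}

For $F\subseteq E$ define
\[
g(F)=\lam^3P_2(H)+g_1(F),\qquad g_1(F)=-\lam^4(4P_2+P_3+S_3-C_4)(H).
\]
If $F\in\cD$, then $H$ is triangle-free, $\Delta(H)\le2D$ and $|H|=b|S|+a|T|$. As $n^2D^4\lam^5=o(1)$, Lemma~\ref{lemTaylor} gives
\begin{equation}\label{eqw}
w(F)\sim(1+\lam)^{ab}r_A^{|S|}r_B^{|T|}e^{g(F)}\qquad\text{uniformly for }F\in\cD.
\end{equation}

Each potential copy counted by $g$ is present exactly when $F$ contains a certain triangle-free set of at most four pairs. An edge of $F$ gives rise to at most $n$ edges of $H$. Each of these lies in $O(\Delta(F))$ two-edge paths and in $O(\Delta(F)^2)$ copies of the other three graphs. So the coefficients of $g$ satisfy
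\begin{equation}\label{eqCoeff}
\sum_{J:\,e\in J\subseteq F}|c_J|=O\big(n\lam^3\Delta(F)+n\lam^4\Delta(F)^2\big),
\end{equation}
and only the second term is needed for $g_1$. Since $\lam D\le\eta$, both $g$ and $g_1/\eta$ are tame. By~\eqref{eqw},
\begin{equation}\label{eqZXi}
\|\nu_{A,B}-\nu_g\|_{TV}=o(1),\qquad Z_{A,B}\sim(1+\lam)^{ab}(1+r_A)^{\binom a2}(1+r_B)^{\binom b2}\,\Xi(g).
\end{equation}

We now compute the three terms in Proposition~\ref{propCumulant}. Let $x=aq_A$ and $y=bq_B$. First, $\tau=(x^3+y^3)/6+o(1)$.

\emph{The mean.} The graph $H$ has $ab$ vertices, each of expected degree $(x+y)(1+O(1/n))$. This determines the expected number of paths and stars whose edges come from distinct edges of $F$. The copies that use an edge of $F$ twice lie in the squares $e\sq e'$ with $e\in S$ and $e'\in T$. Each square is a four-cycle and contains four three-edge paths, and the expected number of squares is $\frac14abxy(1+O(1/n))$. Every other four-cycle lies in one of the $n$ copies of $S$ or $T$. Hence, with additive errors $O(nD^4)$,
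\begin{align*}
\E P_2(H)&=\tfrac12ab(x+y)^2, & \E P_3(H)&=\tfrac12ab(x+y)^3+abxy,\\
\E S_3(H)&=\tfrac16ab(x+y)^3, & \E C_4(H)&=\tfrac14abxy.
\end{align*}
These errors are harmless, since $\lam^3nD^4=o(1)$.

\emph{The variance.} Applying~\eqref{eqVarTame} to $g$ and $g_1/\eta$ gives $\Var g=\lam^6\Var P_2(H)+O(\eta^3nD)$. We have
\begin{equation}\label{eqP2}
P_2(H)=bP_2(S)+aP_2(T)+4|S||T|.
\end{equation}
Expand this in the centered variables $\xi_e=\1\{e\in F\}-q_e$, whose square-free monomials are orthogonal. For $e\subseteq A$, the coefficient of $\xi_e$ is $2b(a-2)q_A+4\binom b2q_B=2b(x+y)(1+O(1/n))$. The coefficient of $\xi_e\xi_{e'}$ is $b$ for adjacent pairs inside $A$, and $4$ for pairs on opposite sides. The terms inside $B$ are symmetric. So, up to a factor $1+O(D/n)$,
\[
\Var P_2(H)=2ab(x+y)^2(bx+ay)+\tfrac12ab(bx^2+ay^2)+4abxy.
\]
After multiplication by $\lam^6$, both this factor and the last term contribute $o(1)$.

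Substituting into~\eqref{eqZXi}, we obtain $Z_{A,B}\sim(1+\lam)^{ab}e^{\Phi(k)}$, where
\begin{align*}
\Phi(k)={}&\binom a2\log(1+r_A)+\binom b2\log(1+r_B)+\frac{\lam^3}2ab(x+y)^2-\frac{x^3+y^3}6\\
&+\lam^6ab\Big((x+y)^2(bx+ay)+\frac{bx^2+ay^2}4\Big)\\
&-\lam^4ab\Big(2(x+y)^2+\frac23(x+y)^3+\frac34xy\Big).
\end{align*}

\subsection{The dependence on the imbalance}

\begin{proof}[Proof of Proposition~\ref{propDefect}(a)]
Regard $k$ as a real variable in $[-\alpha n,\alpha n]$. The function $\Phi$ is even, and each of its terms is $O(nD)$. The logarithmic derivatives of $a$, $b$, $q_A$, $q_B$, $r_A$ and $r_B$ are $O(\lam^2)$, so each differentiation in $k$ gains a factor $O(\lam^2)$. Thus $\Phi''=O(\lam^4nD)=O(\eta\lam)$, and $\Phi(k)=\Phi(0)+O(\eta\lam k^2)$.

At $k=0$ we have $q_A=q_B=q_1$. With $N=n/2$ and $d=Nq_1$, and recalling $\psi=\lam^3N$,
\begin{multline}\label{eqPhi0}
\Phi(0)=-N(N-1)\log(1-q_1)+2\psi Nd^2\\
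+\psi^2N\Big(8d^3+\frac{d^2}2\Big)-\lam^4N^2\Big(\frac{35}4d^2+\frac{16}3d^3\Big)-\frac{d^3}3.
\end{multline}
It remains to express this through $q_2$ and $q_0$. Since $q_0=q_1(1+O(\psi))$, the definition of $\sigma$ gives $4\lam^3\sigma=2\psi d+8\psi^2d^2+O(\eta^3)$. Therefore
\[
\frac{1-q_1}{1-q_2}=1+q_1(e^{4\lam^3\sigma}-1)=1+q_1\big(2\psi d+10\psi^2d^2+O(\eta^3)\big).
\]
So the first line of~\eqref{eqPhi0} equals $-N(N-1)\log(1-q_2)-10\psi^2Nd^3+o(1)$, and the total coefficient of $\psi^2Nd^3$ becomes $-2$. The terms other than the logarithm are now $\tO(D^3)$. Replacing $d$ by $nq_0/2$ in them costs $\tO(\psi D^3)=o(1)$, and yields $\Phi(0)=\log f(\lam,n)+o(1)$.
\end{proof}

\subsection{The distribution of the defect edges}

\begin{proof}[Proof of Proposition~\ref{propDefect}(b)--(d)]
The partition is now strongly balanced, so $\lam^2|k|=\tO(n^{-3/4})$. Consequently $q_A$ and $q_B$ equal $r_0(1+O(\psi))$, and $\E|S|$, $\E|T|$ and $\sigma$ all equal $r_0n^2/8+O(\eta nD)$. By~\eqref{eqZXi} we may work with $\nu_g$ in place of $\nu_{A,B}$.

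(b) Let
\[
h(F)=|S|\log(r_2/r_A)+|T|\log(r_2/r_B)+\psi\big(P_2(S)+P_2(T)\big).
\]
Both logarithms equal $4\lam^3\sigma+O(\lam^2|k|)=O(\eta)$, so $h$ is tame. The measure $G(A,q_2,\psi)\times G(B,q_2,\psi)$ is $\nu_h$ conditioned on the event $\Delta(F)\le50\max\{q_2n,\log n\}$, which holds whp by~\eqref{eqDom}. By Corollary~\ref{corTV} it suffices to show that $\Var(g-h)=o(1)$.

For $e\subseteq A$, equation~\eqref{eqP2} gives
\[
\nabla_e(g-h)=4\lam^3(|T|-\sigma)+O\big(\lam^3|k|\Delta(F)+\lam^2|k|\big)+\nabla_eg_1.
\]
Since $\Var|T|\le nD\le(\eta nD)^2$, the first term has $L^2$ norm $O(\lam^3\eta nD)=O(\eta^2)$. So does the last, because $g_1/\eta$ is tame. Hence $\nabla_e(g-h)$ has $L^2$ norm $O(\eta^2+\lam^2|k|)=\tO(n^{-3/4})$, and likewise for $e\subseteq B$. Efron--Stein gives $\Var(g-h)=\tO(nD\cdot n^{-3/2})=o(1)$.

(c) Here $nq=O(n^{-\eps})$. Take instead $h=|S|\log(r_0/r_A)+|T|\log(r_0/r_B)$, whose coefficients are $O(\psi)$. Then $\nu_h$ is $G(A,q_0)\times G(B,q_0)$ conditioned on $\cD$, an event of probability $1-o(1)$. By~\eqref{eqDom} and~\eqref{eqCoeff}, $\nabla_e(g-h)$ has $L^2$ norm $\tO(n^{-1/2})$. So $\Var(g-h)=\tO(nq)=o(1)$, and Corollary~\ref{corTV} applies. Also $d=O(n^{-\eps})$, so the second line of~\eqref{eqPhi0} is $o(1)$, and the first line is the exponent in~\eqref{eqfsub} up to $\tO(d)=o(1)$.

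(d) Let $s=\pm1/(\eta nD)$. Then $|s|\le\eta$, so $g+s|F|$ is tame. Proposition~\ref{propCumulant} gives
\[
\log\E_{\nu_g}e^{s(|F|-\E|F|)}=s\Cov(|F|,g)+\tfrac12s^2\Var|F|+o(1)=O(1),
\]
where we used~\eqref{eqVarTame} and $\Var|F|\le nD$. Since $\eta nD=\tO(n^{3/4-\eps})$, the claim follows from Markov's inequality.
\end{proof}

\subsection{Summing over partitions}

\begin{lemma}\label{lemSum}
We have $\hat Z\sim\sqrt{\pi/\lam}\,\binom n{\lfloor n/2\rfloor}(1+\lam)^{n^2/4}f(\lam,n)$. Under $\hat\mu$, the partition is whp strongly balanced, and its law is within $o(1)$ of $\theta_\lam$.
\end{lemma}

\begin{proof}
By Proposition~\ref{propDefect}(a),
\[
\hat Z\sim(1+\lam)^{n^2/4}f(\lam,n)\sum_{|k|\le\alpha n}\binom n{n/2+k}(1+\lam)^{-k^2}e^{O(\eta\lam k^2)}.
\]
If $|k|>5(n\log n)^{1/4}$, then $\lam k^2\ge20\log n$ and the term is at most $n^{-10}\binom n{\lfloor n/2\rfloor}$. The remaining terms are uniformly $(1+o(1))\binom n{\lfloor n/2\rfloor}(1+\lam)^{-k^2}$, and $\sum_k(1+\lam)^{-k^2}\sim\sqrt{\pi/\lam}$. For these terms, replacing $k$ by $t=a-\lfloor n/2\rfloor$ changes $\lam k^2$ by $o(1)$. So each strongly balanced partition has probability $(1+o(1))\theta_\lam(A,B)$.
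\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmGnp}]
Graphs with more than $2\lam n^2$ edges have total weight at most $\sum_{j>2\lam n^2}(e/4)^j=o(1)$, while $Z(\lam)\ge1$. Graphs with at most $\delta\lam n^2$ edges lie in $\cL$. To each number of edges in between we apply Theorem~\ref{thmLuczak} with $\delta/2$. This shows $\mu_\lam(\cL)=1-o(1)$.

By Proposition~\ref{propFirst}, $Z(\lam)\sim\hat Z/2$, and a sample from $\mu_\lam$ lies in $\cT^*$ whp. Together with its randomly ordered max cut, this sample is therefore within $o(1)$ of $\hat\mu$. Now apply Lemma~\ref{lemSum} and Proposition~\ref{propDefect}(b),(c).
\end{proof}

\section{Results for $\cT(n,m)$}\label{secFixedM}

Let $m\le\frac12n^{3/2}\sqrt{\log n}$ be as in Theorem~\ref{thmStructure}, and define $\lam$ by~\eqref{eqLam}. Then $\lam_0\le\lam\sim\lam_0$, and~\eqref{eqRange} holds.

\begin{lemma}\label{lemHit}
The random variable $Q=\sqrt{2\pi m}\;\hat\mu\big(|G|=m\mid A,B,F\big)$ is uniformly bounded, and it tends to $1$ in probability under $\hat\mu$.
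\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemLCLT} to $H$, with $M=ab$, $\Delta=2D$ and $\ell=m-|F|$. Boundedness follows because $\lam ab\ge m/2$.

Whp the partition is strongly balanced, so that $\lam ab\sim m$, and $F$ satisfies Proposition~\ref{propDefect}(d). In that case the hard-core mean satisfies
\begin{align*}
|F|+\E|I|&=|F|+ab(\lam-\lam^2)-2\lam^2(b|S|+a|T|)+O(\eta nD)\\
&=\frac{n^2}4(\lam-\lam^2)-(n\lam^2-1)|F|+o(n^{3/4})\\
&=\frac{n^2}4\big(\lam-\phi(\lam)\big)+o(n^{3/4}),
\end{align*}
where $\phi(t)=t^2+(nt^2-1)te^{-t^2n/2}$. By definition $\lam=\lam_0+\phi(\lam_0)$. On $[\lam_0,\lam]$ we have $\phi=\tO(D/n)$ and $\phi'=\tO(D/\sqrt n)$, so $\lam-\phi(\lam)=\lam_0+\tO(D^2n^{-3/2})$. Thus $|F|+\E|I|=m+o(\sqrt m)$, and Lemma~\ref{lemLCLT} gives $Q=1+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmStructure} and~\ref{thmCount}]
By Lemma~\ref{lemHit}, $Q\to1$ in $L^1$. Hence $\hat\mu(|G|=m)\sim(2\pi m)^{-1/2}$, and conditioning $\hat\mu$ on $|G|=m$ changes the law of $(A,B,F)$ by $o(1)$ in total variation. After this conditioning, the crossing edges form a uniform independent set of size $m-|F|$ in $H$. By Lemma~\ref{lemSum} and Proposition~\ref{propDefect}(b), the conditioned measure is thus within $o(1)$ of the output of Algorithm 1. Proposition~\ref{propDefect}(c) gives the variant with $q_0$.

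By Theorem~\ref{thmLuczak}, almost all of $\cT(n,m)$ lies in $\cL$. Since $n^{-2}=o(m^{-1/2})$, the exceptional sets in Proposition~\ref{propFirst} remain negligible among graphs with $m$ edges. So almost all of $\cT(n,m)$ lies in $\cT^*$, and almost all triples in $\Omega$ with $m$ edges lie in $\Omega^*$. As $|F|\le nD=o(m)$ on $\Omega$, this proves Theorem~\ref{thmStructure}. It also gives
\[
|\cT(n,m)|\sim\frac{\hat Z}{2\lam^m\sqrt{2\pi m}},
\]
and Theorem~\ref{thmCount} follows from Lemma~\ref{lemSum} and $m\sim\lam n^2/4$.
\end{proof}

\section{The first approximation}\label{secFirst}

It remains to prove Proposition~\ref{propFirst}. Choose $\beta\in(0,1)$ with $3\beta\log(e/\beta)\le\alpha^2$, and put $\Lambda=3/\beta$ and $\gamma=e^{-\Lambda}/4<\alpha$. Then choose $0<\delta\le\beta e^{-2\Lambda}$ with $\delta\log(e/\delta)\le\gamma^2/20$. In the first three subsections $(A,B)$ is a fixed weakly balanced partition. We use repeatedly that deleting a vertex divides $Z_H(\lam)$ by at most $1+\lam$.

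\subsection{Uniqueness of partitions}

\begin{lemma}\label{lemUnique}
Fix $F\in\cD$ and draw the crossing edges $I$ from the hard-core model on $H$. With probability at least $1-e^{-\lam n/20}$, the unique max cut of $F\cup I$ is $\{A,B\}$.
\end{lemma}

\begin{proof}
Any other cut arises by moving a set $W$ of $s$ vertices to the opposite side, where $1\le s\le n/2$. This gains at most $Ds$ edges. It loses the edges of $I$ in the set $P$ of crossing pairs with exactly one end in $W$. Here
\[
|P|\ge s\min\{a,b\}-2|W\cap A||W\cap B|\ge s(\tfrac12-\alpha)n-s^2/2\ge sn/5.
\]
By~\eqref{eqRec}, deleting a vertex from an induced subgraph of $H$ divides its partition function by at least $1+\lam(1+\lam)^{-2D}\ge e^{\lam/2}$. So for each $J\subseteq P$ we have $\P(I\cap P=J)\le\lam^{|J|}Z_{H-P}/Z_H\le e^{-\lam sn/10}$. A union bound over $W$, and over $J$ with $|J|\le Ds$, bounds the failure probability by $\sum_{s\ge1}n^sn^{2Ds}e^{-\lam sn/10}\le e^{-\lam n/20}$.
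\end{proof}

\subsection{The low-degree case}

\begin{lemma}\label{lemLow}
The triangle-free graphs with $D<\Delta(F)\le\beta\lam n$ have total weight at most $e^{-D/2}Z_{A,B}$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\alpha/\lam\rfloor>D$. We first show that if $U\subseteq E$ is triangle-free, $\Delta(U)\le L$ and $e\in U$, then
\begin{equation}\label{eqEdgeCost}
w(U)\le\lam e^{-(1/2-3\alpha)\lam^2n}\,w(U-e).
\end{equation}
Adding $e$ to $U-e$ adds at least $(\frac12-\alpha)n$ edges to the product graph, whose degrees stay at most $2L$. Add these edges one at a time. Adding $uv$ to a graph $H'$ multiplies its partition function by
\[
1-\lam^2Z_{H'-N[u]-N[v]}/Z_{H'}\le1-\lam^2(1+\lam)^{-4L}\le e^{-(1-4\alpha)\lam^2}.
\]
This proves~\eqref{eqEdgeCost}.

Given $F$ as in the lemma, choose a maximal $U\subseteq F$ with $\Delta(U)\le L$, and let $X$ be the set of vertices of degree $L$ in $U$. Then $\Delta(U)>D$, every edge of $F\setminus U$ meets $X$, and $w(F)\le\lam^{|F\setminus U|}w(U)$. Each vertex of $X$ meets at most $\beta\lam n$ edges of $F$. So by~\eqref{eqBinom}, the sum of $w(F)$ over all $F$ leading to a given $U$ is at most $(e/\beta)^{\beta\lam n|X|}w(U)$.

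Now let $Y\supseteq X$ be the nonempty set of vertices of degree greater than $D$ in $U$. Deleting the $j$ edges of $U$ that meet $Y$ leaves a graph $U_0\in\cD$. We have $j\ge D|Y|/2$ and $j\ge L|X|/2$. The second inequality and the choice of $\beta$ give $(e/\beta)^{\beta\lam n|X|}\le e^{\alpha\lam^2nj}$. With~\eqref{eqEdgeCost}, it follows that $(e/\beta)^{\beta\lam n|X|}w(U)\le\rho^jw(U_0)$. Summing over $U_0$, over $Y$ and over the $j$ deleted edges bounds the total weight by
\[
Z_{A,B}\sum_{s\ge1}n^s\sum_{j\ge Ds/2}\binom{ns}j\rho^j\le Z_{A,B}\sum_{s\ge1}n^s\sum_{j\ge Ds/2}\Big(\frac{2en\rho}D\Big)^j\le e^{-D/2}Z_{A,B},
\]
because $n\rho=o(D)$.
\end{proof}

\subsection{The high-degree case}

Call a graph on a subset of $[n]$ \emph{mixing} if any two sets of its vertices $X\subseteq A$ and $Y\subseteq B$ with $|X|,|Y|\ge\gamma n$ are joined by at least $\lam|X||Y|/2$ edges. Induced subgraphs inherit this property.

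\begin{lemma}\label{lemContainer}
If $G_0$ is mixing, then
\[
\sum_{I\text{ independent in }G_0}\lam^{|I|}e^{\Lambda\min\{|I\cap A|,|I\cap B|\}}\le e^{\lam n}.
\]
\end{lemma}

\begin{proof}
Given $I$, start with $R=\emptyset$ and $Y=B\cap V(G_0)$. While some vertex of $I\cap A$ has at least $\gamma\lam n/2$ neighbors in $Y$, add it to $R$ and delete its neighbors from $Y$. At the end $|R|\le s:=2/(\gamma\lam)$. Let $X$ be the set of vertices in $A\cap V(G_0)$ with fewer than $\gamma\lam n/2$ neighbors in $Y$.

The sets $X$ and $Y$ are determined by $R$, and $I\subseteq X\cup Y$. Since $G_0$ is mixing, one of them has fewer than $\gamma n$ vertices. The other has at most $(\frac12+\alpha)n$. So the sets $I$ leading to a given $R$ contribute at most
\[
(\lam e^\Lambda)^{|R|}(1+\lam e^\Lambda)^{\gamma n}(1+\lam)^{(1/2+\alpha)n}\le(\lam e^\Lambda)^{|R|}e^{(3/4+\alpha)\lam n}.
\]
By~\eqref{eqBinom}, $\sum_R(\lam e^\Lambda)^{|R|}\le(e^{\Lambda+1}\lam n/s)^s=\exp\{O(\lam^{-1}\log(\lam^2n))\}$. This is $e^{o(\lam n)}$, because $\lam^2n\to\infty$.
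\end{proof}

\begin{lemma}\label{lemHigh}
The mixing graphs $G\in\cT(n)$ for which $(A,B)$ is a max cut, $|F|\le\delta\lam n^2$ and $\Delta(F)>\beta\lam n$ have total weight at most $e^{-\lam n/2}Z_{A,B}$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices of degree greater than $\beta\lam n$ in $F$, and let $s=|W|$. Then $1\le s\le2\delta n/\beta\le2e^{-2\Lambda}n$. The graph $G_0=G-W$ is mixing, and its defect degrees are at most $\beta\lam n$.

For $v\in W$, the set $I_v$ of neighbors of $v$ outside $W$ is independent in $G_0$. Since $(A,B)$ is a max cut, $v$ has more than $\beta\lam n$ neighbors on \emph{each} side. Therefore
\[
\sum_{v\in W}\min\{|I_v\cap A|,|I_v\cap B|\}+2|G[W]|\ge\beta\lam ns.
\]
As $\Lambda\beta=3$, this gives
\[
\lam^{|G|}\le\lam^{|G_0|}e^{-3\lam ns}(\lam e^{2\Lambda})^{|G[W]|}\prod_{v\in W}\lam^{|I_v|}e^{\Lambda\min\{|I_v\cap A|,|I_v\cap B|\}}.
\]
Fix $W$ and $G_0$. Summing freely over $G[W]$ gives a factor $(1+\lam e^{2\Lambda})^{s^2/2}\le e^{\lam ns}$. By Lemma~\ref{lemContainer}, summing over the sets $I_v$ gives a factor at most $e^{\lam ns}$. So the graphs with given $W$ and $G_0$ have total weight at most $\lam^{|G_0|}e^{-\lam ns}$.

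For each $W$, Lemma~\ref{lemLow} shows that the possible graphs $G_0$ have total weight at most $2Z_{A,B}$. Finally, $2\sum_{s\ge1}n^se^{-\lam ns}\le e^{-\lam n/2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{propFirst}}

Lemma~\ref{lemUnique} gives the bound for $\Omega\setminus\Omega^*$. For each $G\in\cL\setminus\cT^*$, fix a max cut $(A,B)$, so that $|F|\le\delta\lam n^2$.

Suppose first that this cut is not weakly balanced, or that $G$ is not mixing with respect to it. We bound the weight of such graphs without using triangle-freeness. There are $2^n$ partitions. For each, the possible defect graphs have total weight at most $(e/\delta)^{\delta\lam n^2}\le e^{\gamma^2\lam n^2/20}$ by~\eqref{eqBinom}.

The sets of crossing edges have total weight $(1+\lam)^{ab}$. If $|k|>\alpha n$, this is at most $(1+\lam)^{n^2/4}e^{-\alpha^2\lam n^2/2}$. The non-mixing sets carry a fraction at most $2^ne^{-\gamma^2\lam n^2/9}$ of this weight, by Chernoff's bound for independent edges of probability $\lam/(1+\lam)$ and a union bound over $X$ and $Y$. Since $\hat Z\ge(1+\lam)^{\lfloor n^2/4\rfloor}$ and $n=o(\lam n^2)$, these two kinds of graphs together have weight at most $e^{-\gamma^2\lam n^2/20}\hat Z$.

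Every remaining $G$ is covered by Lemma~\ref{lemHigh}, is covered by Lemma~\ref{lemLow}, or has $(A,B,G)\in\Omega\setminus\Omega^*$. Summing over weakly balanced partitions, these graphs have total weight at most $(e^{-\lam n/2}+e^{-D/2}+e^{-\lam n/20})\hat Z$. The proposition follows. \qed

\appendix

\section{Larger densities}\label{secDense}

Here there are no defect edges, and the theorems reduce to counting bipartite graphs. Suppose $\frac12n^{3/2}\sqrt{\log n}\le m=o(n^2)$, and let $M=\lfloor n^2/4\rfloor$. By Theorem~\ref{thmOPT}, almost all graphs in $\cT(n,m)$ are bipartite.

There are $\binom na\binom{ab}m$ ways to choose a partition with $a=n/2+k$ together with $m$ crossing edges. The ratio $\binom{ab}m/\binom Mm$ is at most $e^{-\lam_0(k^2-1/4)}$, and it is $(1+o(1))e^{-\lam_0k^2}$ when $\lam_0k^2=O(1)$. For such $k$, almost all of these graphs are connected, and so have a unique max cut. Summing over $k$ by dominated convergence, we find that the cut is whp strongly balanced, that its law is within $o(1)$ of $\theta_\lam$, and that
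\[
|\cT(n,m)|\sim\frac12\sqrt{\frac\pi\lam}\binom n{\lfloor n/2\rfloor}\binom Mm.
\]

In this range both sides of~\eqref{eqfsub} tend to $1$, and $G(A,q_0)$ is empty whp. So is $G(A,q_2,\psi)$ when $\lam=o(1/\log n)$, since each of its edges has probability at most $r_2e^{100\psi\log n}=o(n^{-2})$. This gives Theorem~\ref{thmStructure}.

The formula in Theorem~\ref{thmCount} is now equivalent to $\binom Mm\lam^m(1+\lam)^{-M}\sim(2\pi m)^{-1/2}$. The left side is the probability that a binomial variable with mean $m-(1+o(1))\lam_0^3M$ and variance $(1+o(1))m$ equals $m$. So the formula holds exactly when $\lam_0^3M=o(\sqrt m)$, that is, when $m=o(n^{8/5})$.

Finally, suppose $20\sqrt{\log n/n}\le p=o(1)$. By~\eqref{eqBinom}, graphs with at most $\lam n^2/40$ edges have total weight at most $e^{\lam n^2/10}$, while $Z(\lam)\ge(1+\lam)^M$. Theorem~\ref{thmOPT} applies to every larger number of edges, so a sample from $\mu_\lam$ is bipartite whp. The same sum over $k$, with $(1+\lam)^{ab}$ in place of $\binom{ab}m$, gives Theorem~\ref{thmGnp}.

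\end{document}
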